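\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{A short proof of the multiparameter\\ Garsia-Rodemich-Rumsey inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the multiparameter
Garsia-Rodemich-Rumsey inequality of Hu and L\^e. One variable is handled by
comparing medians on nested intervals, and the resulting estimate is then
composed with itself. No convexity is assumed, and the constant $4^n$ in the
inequality improves to $2^n$.
\end{abstract}

\section{Introduction}

Throughout, $\Psi:[0,\infty)\to[0,\infty)$ is non-decreasing and unbounded, and
$p,p_1,\dots,p_n$ are continuous non-decreasing functions on $[0,1]$ that vanish
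at $0$. Put
\[
\Psi^{-1}(w)=\sup\{v\ge0:\Psi(v)\le w\},\qquad w\ge0,
\]
with $\sup\emptyset=0$. Then $\Psi^{-1}$ is non-decreasing and
$v\le\Psi^{-1}(\Psi(v))$. Vanishing denominators are interpreted by the rules
$0/0=0$, $a/0=\infty$ for $a>0$, and $\Psi(\infty)=\infty$.

Garsia, Rodemich and Rumsey \cite{GRR} showed that one integral bound on the
increments of a function controls its modulus of continuity.

\begin{lemma}\label{lem:classical}
If $f:[0,1]\to\RR$ is continuous and
\[
\int_0^1\!\!\int_0^1\Psi\left(\frac{|f(x)-f(y)|}{p(|x-y|)}\right)dx\,dy\le B<\infty,
\]
then
\[
|f(t)-f(s)|\le8\int_0^{|t-s|}\Psi^{-1}\left(\frac{4B}{u^2}\right)dp(u),
\qquad s,t\in[0,1].
\]
\end{lemma}

There are versions of this lemma on cubes \cite{Garsia} and on metric spaces
\cite{AI}, which again estimate a difference of two values. For random fields
one often needs the increment over a rectangle, which in two variables is
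\[
\square_y^2f(x)=f(x_1,x_2)-f(y_1,x_2)-f(x_1,y_2)+f(y_1,y_2).
\]
Ral'chenko \cite{Ralchenko} estimated this increment when $\Psi,p_1,p_2$ are
powers. Hu and L\^e \cite[Theorem 2.3]{HL} obtained the full analogue of
Lemma~\ref{lem:classical} for $n$ variables and general $\Psi,p_1,\dots,p_n$,
with constants $8^n$ and $4^n$. They used it to study the joint H\"older
continuity of Gaussian fields and of the solution of a stochastic heat equation.
The purpose of this note is to prove their theorem more simply. It appears below
as Theorem~\ref{thm:main}, with $2^n$ in place of $4^n$.

Two methods are in use for such inequalities. The first, from \cite{GRR}, builds
a chain of points recursively. Each point has to satisfy two conditions at once:
one controls the current link, and the other allows the chain to be continued.
The proof in \cite{HL} extends this construction to functions with an auxiliary
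parameter and runs it inside an induction on $n$. The second method, due to
Garsia \cite{Garsia}, compares averages over nested sets. It is shorter, but it
relies on Jensen's inequality and so requires $\Psi$ to be convex. The later
majorizing measure bound for rectangular increments in \cite[Section 5]{HL2}
also uses convexity.

Our proof rests on two observations. The first is that Garsia's argument needs
no convexity if averages are replaced by medians. For at least a quarter of the
pairs $(x,y)\in I\times J$, the increment $|g(x)-g(y)|$ is as large as the gap
between the medians of $g$ on $I$ and on $J$, and one such pair suffices to bound
the gap. The second is that the resulting estimate holds with any non-decreasing
function $\Phi$ in the role of $\Psi^{-1}$. We may therefore take for $\Phi$ the
entire bound in $n-1$ variables, regarded as a function of $B$. The inductive
step is then a single substitution.

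Medians are an established substitute for averages in real analysis; see
\cite{Stromberg,PT}, and see \cite{HKT} for chains of medians in Besov and
Triebel-Lizorkin spaces. The way we compare two medians is familiar from
L\'evy's symmetrization inequalities. The scales along which $p$ halves come
from \cite{GRR,Garsia}, and induction through the identity \eqref{eq:split} comes
from \cite{HL}. The possibility of applying the classical lemma repeatedly is
mentioned, for two variables, in \cite[Section 5]{HL2}. We have not found in the
literature either the median proof or the choice of $\Phi$ that makes the
iteration work for every $\Psi$.

Section~\ref{sec:one} proves the one-parameter estimate, and
Section~\ref{sec:multi} deduces the theorem. None of the results quoted above,
including Lemma~\ref{lem:classical}, is used in the proofs.

\section{One-parameter inequality by medians}\label{sec:one}

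We write $|E|$ for the Lebesgue measure of a set $E$.

\begin{lemma}\label{lem:median}
Assume that $p>0$ on $(0,1]$. Let $\Phi:[0,\infty)\to[0,\infty]$ be
non-decreasing, and let $b\ge0$ be a measurable function on $[0,1]^2$ whose
integral is at most $B<\infty$. If $g:[0,1]\to\RR$ is continuous and
\begin{equation}\label{eq:pointwise}
|g(x)-g(y)|\le p(|x-y|)\,\Phi(b(x,y))\qquad\text{for almost every }(x,y),
\end{equation}
then
\begin{equation}\label{eq:one}
|g(t)-g(s)|\le8\int_0^{|t-s|}\Phi\left(\frac{2B}{u^2}\right)dp(u),
\qquad s,t\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
For each interval $I\subset[0,1]$ of positive length fix a median $m(I)$ of $g$
on $I$. Thus each of the inequalities $g\ge m(I)$ and $g\le m(I)$ holds on at
least half of $I$. We claim that if $I$ and $J$ lie in a common interval of
length $r\le1$, then
\begin{equation}\label{eq:gap}
|m(I)-m(J)|\le p(r)\,\Phi\left(\frac{2B}{|I|\,|J|}\right).
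\end{equation}
We may suppose that $m(I)>m(J)$. The sets
\[
E=\{x\in I:g(x)\ge m(I)\},\qquad F=\{y\in J:g(y)\le m(J)\}
\]
are then disjoint, so $S=(E\times F)\cup(F\times E)$ has measure at least
$|I|\,|J|/2$. Since $\int_Sb\le B$, we have $b\le B/|S|$ on a subset of $S$ of
positive measure. At a point $(x,y)$ of this subset where \eqref{eq:pointwise}
holds,
\[
m(I)-m(J)\le|g(x)-g(y)|\le p(r)\,\Phi(B/|S|),
\]
which gives \eqref{eq:gap}.

Now let $s<t$. By continuity of $p$ there are numbers $t-s=r_0>r_1>\cdots>0$ with
$p(r_k)=2^{-k}p(r_0)$, and $r_k\to0$ because $p>0$ on $(0,1]$. Put
$I_k=[s,s+r_k]$. From \eqref{eq:gap} and the equality
$p(r_{k-1})=4\,[p(r_k)-p(r_{k+1})]$ we get, for $k\ge1$,
\[
|m(I_{k-1})-m(I_k)|\le p(r_{k-1})\,\Phi\left(\frac{2B}{r_k^2}\right)
\le4\int_{r_{k+1}}^{r_k}\Phi\left(\frac{2B}{u^2}\right)dp(u).
\]
The median $m(I_k)$ lies between the extreme values of $g$ on $I_k$, so it tends
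to $g(s)$. Summing over $k$ yields
\[
|m([s,t])-g(s)|\le4\int_0^{t-s}\Phi\left(\frac{2B}{u^2}\right)dp(u).
\]
The intervals $[t-r_k,t]$ give the same bound for $|m([s,t])-g(t)|$, and
\eqref{eq:one} follows by adding the two.
\end{proof}

\section{Multiparameter inequality}\label{sec:multi}

For a function $f$ on $[0,1]^n$ and points $x,y\in[0,1]^n$, the rectangular
increment is
\[
\square_y^nf(x)=\sum_{A\subset\{1,\dots,n\}}(-1)^{\#A}f(z^A),
\]
where $z^A_k=y_k$ for $k\in A$ and $z^A_k=x_k$ otherwise. Write $x=(x',x_n)$.
Sorting the terms according to whether $n\in A$ gives
\begin{equation}\label{eq:split}
\square_y^nf(x)=\square_{y'}^{n-1}f(x',x_n)-\square_{y'}^{n-1}f(x',y_n),
\end{equation}
where $\square^{n-1}$ acts on the first $n-1$ variables.

\begin{theorem}\label{thm:main}
If $f:[0,1]^n\to\RR^d$ is continuous and
\begin{equation}\label{eq:hyp}
\int_{[0,1]^n}\int_{[0,1]^n}
\Psi\left(\frac{|\square_y^nf(x)|}{\prod_{k=1}^np_k(|x_k-y_k|)}\right)dx\,dy
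\le B<\infty,
\end{equation}
then every pair $s,t\in[0,1]^n$ satisfies
\begin{equation}\label{eq:main}
|\square_s^nf(t)|\le8^n\int_0^{|t_1-s_1|}\!\!\!\cdots\int_0^{|t_n-s_n|}
\Psi^{-1}\left(\frac{2^nB}{u_1^2\cdots u_n^2}\right)\prod_{k=1}^ndp_k(u_k).
\end{equation}
\end{theorem}

Since $\Psi^{-1}$ is non-decreasing, \eqref{eq:main} remains true with $4^nB$ in
place of $2^nB$. That statement is \cite[Theorem 2.3]{HL}.

\begin{proof}
Fix $s$ and $t$. We may take $f$ real-valued, because its component in the
direction of $\square_s^nf(t)$ also satisfies \eqref{eq:hyp}. We may also assume
that every $p_k$ is positive on $(0,1]$. Indeed, if $p_k(a)=0$ for some $a>0$,
then \eqref{eq:hyp} and continuity force $\square_y^nf(x)=0$ whenever
$|x_k-y_k|<a$. Cutting the $k$-th side of the rectangle into pieces shorter than
$a$ then gives $\square_s^nf(t)=0$.

For $n=1$, apply Lemma~\ref{lem:median} with $g=f$, $p=p_1$, $\Phi=\Psi^{-1}$,
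and $b$ equal to the integrand in \eqref{eq:hyp}.

Let $n\ge2$, and assume the theorem in $n-1$ variables. Let $\Phi(w)$ be the bound
that it provides at $s',t'$ when $B=w$, that is,
\[
\Phi(w)=8^{n-1}\int_0^{|t_1-s_1|}\!\!\!\cdots\int_0^{|t_{n-1}-s_{n-1}|}
\Psi^{-1}\left(\frac{2^{n-1}w}{u_1^2\cdots u_{n-1}^2}\right)
\prod_{k=1}^{n-1}dp_k(u_k).
\]
This is a non-decreasing function with values in $[0,\infty]$. For distinct
$\xi,\eta\in[0,1]$ put
\begin{align*}
h_{\xi,\eta}(x')&=\frac{f(x',\xi)-f(x',\eta)}{p_n(|\xi-\eta|)},\\
b(\xi,\eta)&=\int_{[0,1]^{n-1}}\int_{[0,1]^{n-1}}
\Psi\left(\frac{|\square_{y'}^{n-1}h_{\xi,\eta}(x')|}
{\prod_{k=1}^{n-1}p_k(|x_k-y_k|)}\right)dx'\,dy'.
\end{align*}
By \eqref{eq:split} and Tonelli's theorem, $b$ is measurable and its integral is
the left side of \eqref{eq:hyp}. In particular, $b(\xi,\eta)<\infty$ for almost
every $(\xi,\eta)$, and for these pairs the induction hypothesis applies to
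$h_{\xi,\eta}$. In terms of the continuous function
$g(\xi)=\square_{s'}^{n-1}f(t',\xi)$, it reads
\[
\frac{|g(\xi)-g(\eta)|}{p_n(|\xi-\eta|)}
=|\square_{s'}^{n-1}h_{\xi,\eta}(t')|\le\Phi(b(\xi,\eta)).
\]
This is hypothesis \eqref{eq:pointwise}. Hence \eqref{eq:split} and
Lemma~\ref{lem:median} give
\[
|\square_s^nf(t)|=|g(t_n)-g(s_n)|
\le8\int_0^{|t_n-s_n|}\Phi\left(\frac{2B}{u_n^2}\right)dp_n(u_n),
\]
and the last expression is the right side of \eqref{eq:main}.
\end{proof}

\begin{remark}
In \cite{GRR} and \cite{HL}, consecutive links of the chain must share a point,
and this is what forces the recursive selection. Here they share only a median,
so each link is estimated on its own by \eqref{eq:gap}. The selection lemma
\cite[Lemma 2.1]{HL} is therefore not needed, even for $n=1$. The summation of
multiple integrals along the chain and the final rescaling in \cite{HL} also
disappear, since the only chain is for a real function of one variable and is
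built directly on $[s,t]$.
\end{remark}

\begin{remark}
For $\Psi(u)=u^q$ and $p_k(u)=u^{\gamma_k}$, with $q>0$ and $\gamma_k>2/q$,
evaluating the integral in \eqref{eq:main} gives
\[
|\square_s^nf(t)|\le8^n(2^nB)^{1/q}\prod_{k=1}^n
\frac{\gamma_k}{\gamma_k-2/q}\,|t_k-s_k|^{\gamma_k-2/q}.
\]
Up to the improved constant, this is the estimate behind the Kolmogorov criterion
for joint H\"older continuity in \cite[Section 3]{HL}.
\end{remark}

\end{document}
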